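\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Independence of anticyclotomic $p$-adic $L$-functions]{Independence modulo $p$ of anticyclotomic $p$-adic $L$-functions over varying imaginary quadratic fields}
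\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p>3$. An elliptic curve $E/\Q$ of conductor $N$ prime to $p$, and an imaginary quadratic field $K$ in which the prime factors of $Np$ split, give rise to the square-root $p$-adic $L$-function of Bertolini--Darmon--Prasanna. We prove that, as $E[p]$ and $K$ both vary, the reductions of these functions modulo $p$ are linearly independent, even over the field generated by the group-like elements. This extends the known vanishing of their $\mu$-invariants.

The rigidity argument used for a single field relies on symmetries that different fields do not share. We replace it by an argument of Ax type for Kummer classes.

As an application, such a function modulo $p$ determines both $K$ and the semisimplification of $E[p]$. We also determine exactly when two of them are congruent modulo $p^m$ up to factors from the group ring.
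\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p>3$. This paper concerns the anticyclotomic $p$-adic $L$-functions of elliptic curves $E/\Q$ over imaginary quadratic fields $K$. We determine the linear relations among their reductions modulo $p$ when both $E$ and $K$ vary (see Theorems~\ref{thm:ind} and~\ref{thm:cong}).

The introduction is written for elliptic curves. The independence theorem is proved in the text for newforms of weight two, in a stronger form (Theorem~\ref{thm:main}).

\subsection{Anticyclotomic $\mu$-invariants}\label{ss:intro}

Put $k=\overline{\F}_p$ and $W=W(k)$, and fix embeddings of $\overline{\Q}$ in $\mathbb{C}$ and $\mathbb{C}_p$. Let $E/\Q$ have conductor $N$ prime to $p$. We call $(E,K)$ \emph{admissible} if
\begin{gather}
D_K<-4,\tag{disc}\label{disc}\\
\text{all prime factors of $N$ split in $K$,}\tag{Heeg}\label{heeg}\\
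p\cO_K=v\bar v\ \text{ with } v\neq\bar v.\tag{spl}\label{spl}
\end{gather}
Here $D_K$ is the discriminant and $v$ is the prime singled out by the embedding. We do not require $E$ to be ordinary at $p$, or $E[p]$ to be irreducible.

Let $\Gamma_K^-$ be the Galois group of the anticyclotomic $\Z_p$-extension of $K$, and let
\[
\sL(E/K)\in W[\![\Gamma_K^-]\!]
\]
be the square-root $p$-adic $L$-function of \cite{BDP,Bra,CH}, normalized as in \eqref{eq:defL}. Its square generates the ideal that occurs in the anticyclotomic Main Conjecture of \cite{BCS}.

Class field theory at $v$ and the $p$-adic logarithm identify each $\Gamma_K^-$ with a compact open subgroup of $\Q_p$ (see \S\ref{ss:CM}). All the $\sL(E/K)$ therefore lie in one ring $\Lambda_W$, where
\[
\Lambda_B=\bigcup_{e\geq0}B[\![p^{-e}\Z_p]\!]
\]
is the convolution algebra of compactly supported $B$-valued measures on $\Q_p$. The Dirac measures $[y]$ span the group ring $B[\Q_p]\subset\Lambda_B$. For $\nu\in\Lambda_W$ we write $\mu(\nu)$ for the supremum of the $m$ with $\nu\in p^m\Lambda_W$, and $\bar\nu\in\Lambda_k$ for the reduction. The ring $\Lambda_k$ is a domain. Let $\Omega$ be the fraction field of $k[\Q_p]$.

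Hida \cite{Hida} carried Sinnott's proof \cite{Sin} of the Ferrero--Washington theorem over to Serre--Tate expansions. By this method, Hsieh \cite{Hsieh} and Burungale \cite{Bur} proved that $\mu(\sL(E/K))=0$ under an irreducibility hypothesis. This is the input that allows Burungale, Castella and Skinner to make their divisibilities integral \cite[Prop.~4.2.2 and \S5.2]{BCS}. For Kubota--Leopoldt series, Angl\`es and Ranieri \cite{AR} strengthened the vanishing of $\mu$ to linear independence modulo $p$. We prove such a strengthening in the anticyclotomic setting, across all fields $K$.

\begin{thm}\label{thm:ind}
Let $(E_i,K_i)$, $1\leq i\leq n$, be admissible. Suppose that
\begin{equation}\label{dist}\tag{dist}
\text{the pairs $(E_i[p]^{\rm ss},K_i)$ are pairwise non-isomorphic.}
\end{equation}
\begin{itemize}
\item[(a)] The reductions of the $\sL(E_i/K_i)$ are linearly independent over $\Omega$. Equivalently, for all $P_i\in W[\Q_p]$,
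\[
\mu\Bigl(\sum_iP_i\cdot\sL(E_i/K_i)\Bigr)=\min_i\mu(P_i).
\]
\item[(b)] Every non-trivial $\Omega$-linear combination of these reductions is transcendental over $\Omega$.
\end{itemize}
\end{thm}

\begin{rem}\hfill
\begin{enumerate}
\item[(i)] For $n=1$, part (a) is the vanishing of the $\mu$-invariant. When the $K_i$ all coincide, it is within the scope of Hida's method. The new case is that of distinct fields.
\item[(ii)] Condition \eqref{dist} is necessary, by the next theorem.
\end{enumerate}
\end{rem}

\subsection{Congruences}

Kriz and Li \cite{KL} showed that a congruence between elliptic curves gives a congruence between the $p$-adic logarithms of their Heegner points over a common field $K$, once Euler factors are removed. Their argument also yields congruences between $p$-adic $L$-functions. We prove the converse, modulo every power of $p$.

\begin{thm}\label{thm:cong}
Let $(E,K)$ and $(E',K')$ be admissible, with $E,E'$ of conductors $N,N'$, and let $m\geq1$. The following are equivalent.
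\begin{itemize}
\item[(i)] There are $P,P'\in W[\Q_p]$, not both divisible by $p$, with
\[
P\cdot\sL(E/K)\equiv P'\cdot\sL(E'/K')\pmod{p^m}.
\]
\item[(ii)] $K=K'$, and $a_\ell(E)\equiv a_\ell(E')\pmod{p^m}$ for all primes $\ell\nmid pNN'$.
\end{itemize}
\end{thm}

\subsection{Some applications}

\subsubsection{Recovering the field}
The square of $\sL(E/K)$ is the function that interpolates central $L$-values.

\begin{cor}
The reduction of $\sL(E/K)^2$, given up to a factor $c[y]$ with $c\in k^\times$ and $y\in\Q_p$, determines $K$ and $E[p]^{\rm ss}$.
\end{cor}

\begin{proof}
If $\bar\sL(E/K)^2=c[y]\bar\sL(E'/K')^2$, then $\bar\sL(E/K)=\pm\sqrt c\,[y/2]\bar\sL(E'/K')$, since $\Lambda_k$ is a domain. Apply Theorem~\ref{thm:ind}(a).
\end{proof}

\subsubsection{Values at characters of finite order}
By the $p$-adic Waldspurger formula \cite{BDP,CH}, these values are explicit multiples of $p$-adic logarithms of twisted Heegner points. Note that the coefficients below may be transcendental.

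\begin{cor}
In the setting of Theorem~\ref{thm:ind}, let $\Gamma\subset\Q_p$ be a compact open subgroup containing every $\Gamma_{K_i}^-$. For all but finitely many characters $\chi$ of $\Gamma$ of finite order, the $n$ values $\sL(E_i/K_i)(\chi)$ are linearly independent over $W[1/p]$.
\end{cor}

\begin{proof}
Write $W[\![\Gamma]\!]=W[\![T]\!]$. By Theorem~\ref{thm:ind}(a), the reductions are independent over $k$ modulo some power $T^s$. If $c_i\in W$ are not all divisible by $p$, then $\sum c_i\sL(E_i/K_i)$ is therefore a unit times a distinguished polynomial of degree less than $s$. It cannot vanish at $T=\zeta-1$ when the root of unity $\zeta$ has degree at least $s$ over $W[1/p]$.
\end{proof}

\subsection{On the cyclotomic $\mu$-invariant}

With the Main Conjectures of \cite{BCS} established, the principal open question about $\mu$-invariants is Greenberg's conjecture \cite{Gre}. It predicts that the cyclotomic $\mu$-invariant vanishes at every good ordinary prime for which $E[p]$ is irreducible. Geng and Zhai \cite{GZ} have recently proved this, for each $E$, at all but finitely many primes.

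The present paper falls short of that problem. It proves no new case of Greenberg's conjecture or of a Main Conjecture, and its results are more modest than those of \cite{BCS}. Our method needs the power series of the measure to be the expansion of an algebraic function modulo $p$. We know of no such description for the Mazur--Swinnerton-Dyer measure.

\subsection{About the proofs}

The measure $\sL(E/K)$ is built from the expansions of a $p$-adic modular function in the Serre--Tate coordinate $t$ at CM points. A linear relation modulo $p$ unfolds to a finite identity
\begin{equation}\label{eq:sketch}
\sum_s G_s(\cB_s)=0\quad\text{in }k[\![t-1]\!].
\end{equation}
Here the $G_s$ are modular functions, and the $\cB_s$ are elliptic curves with Serre--Tate parameters $t^{w_s}$, $w_s\in\Z_p^\times$.

For one field $K$, Hida separates the terms using Chai's rigidity theorem \cite{Chai} and the Hecke symmetries $t\mapsto t^{\alpha/\bar\alpha}$, $\alpha\in K^\times$. Two distinct fields share only the exponents $\pm1$, so we argue differently. Over the separable closure of the field generated by the $j(\cB_s)$, the Kummer classes of non-isogenous curves are independent, because Galois acts on them by distinct characters. Over $k(\!(t-1)\!)^{\rm sep}$ they all become powers of $t$. Proposition~\ref{prop:kummer} bounds such a drop in rank by the transcendence degree minus one. Hence the $j$-invariants of non-isogenous curves in \eqref{eq:sketch} are algebraically independent. The identity then splits according to isogeny class, and each piece is settled by $q$-expansions, as in the work of Hida and Hsieh.

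The results of \S\ref{sec:ax} belong to the circle of Ax's theorem \cite{Ax}. Versions of it in characteristic $p$ are due to Kowalski \cite{Kow}, and general statements appear in the recent preprints \cite{P1,P2}. See \cite{Jiang} for related questions on Shimura varieties. We use \S\ref{sec:ax} as a tool, give direct proofs, and claim no priority for it.

\section{Anticyclotomic $p$-adic $L$-functions}

This section fixes notation and reviews the construction of $\sL(g/K)$ for a newform $g$.

\subsection{Setting}

Let $\cO$ be the ring of integers of a finite extension of $W[1/p]$ that contains the Fourier coefficients of the newforms considered. Let $\varpi$ be a uniformizer. A bar denotes reduction modulo $\varpi$, except on elements and ideals of $K$, where it denotes conjugation. We identify a measure $\nu$ on $\Z_p$ with its transform $\int t^x\,d\nu(x)\in\cO[\![t-1]\!]$.

\subsubsection*{Serre--Tate parameters}
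Let $A/k$ be an ordinary elliptic curve. By \cite[Thm.~2.1]{Ka81}, its deformations $\cA$ over a complete noetherian local $W$-algebra $B$ with residue field $k$ correspond to bilinear forms
\[
q_\cA\colon T_pA(k)\times T_pA(k)\to1+\fm_B.
\]
A homomorphism $f\colon A\to A'$ lifts to $\cA\to\cA'$ if and only if $q_\cA(x,f^\vee y)=q_{\cA'}(fx,y)$ for all $x,y$. The \emph{parameter} of $\cA$ is $q_\cA(x,x)$ for a chosen generator $x$.

We call a deformation over $\cO[\![t-1]\!]$ or $k[\![t-1]\!]$ \emph{linear} if its parameter is $t^w$ with $w\in\Z_p^\times$. This does not depend on $x$, and it is preserved by isogenies of degree prime to $p$.

\subsubsection*{$p$-adic modular functions}
For $M$ prime to $p$, let $V(M)$ be Katz's ring of $p$-adic modular functions over $\cO$ of level $\Gamma_0(M)$, holomorphic at the cusps. These are functions of triples $(\cB,C,\iota)$, with $C\subset\cB$ cyclic of order $M$ and $\iota$ a trivialization of the formal group. We use two standard facts (see \cite[Ch.~V]{Ka76}, \cite[\S4]{Ka81}, \cite[Ch.~12]{KM} and \cite[\S3]{CH}).
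\begin{itemize}
\item[(V1)] $V(M)$ is $\cO$-flat, and $V(M)/\varpi$ is the union of the coordinate rings of the affine Igusa curves, which are irreducible. The $q$-expansion map on $V(M)/\varpi^m$ is injective for every $m$.
\item[(V2)] If $G=\sum c_nq^n\in V(M)$ and $\phi\colon\Z_p\to\cO$ is continuous, then $G\otimes\phi=\sum\phi(n)c_nq^n$ lies in $V(M)$. If $\cB$ is linear, there is $c\in\Z_p^\times$, depending only on $(\cB,\iota)$, such that
\[
G(\cB,C,\iota)=\int t^x\,d\nu\quad\Longrightarrow\quad(G\otimes\phi)(\cB,C,\iota)=\int\phi(c^{-1}x)\,t^x\,d\nu.
\]
\end{itemize}
The second fact expresses that $q\,d/dq$ is an invariant derivation in Serre--Tate coordinates. We call $G$ \emph{depleted} if $c_n=0$ whenever $p\mid n$. By (V2), the measure $\nu$ is then supported on $\Z_p^\times$.

\subsection{CM points}\label{ss:CM}

Let $K$ satisfy \eqref{disc} and \eqref{spl}, and view $K$ inside $K_v=\Q_p$. Let $\cG_K$ be the Galois group of the ring class field of conductor $p^\infty$. The Artin symbols $\sigma_\fa$ of fractional ideals prime to $p$ form a subgroup $\cG_K^{\rm alg}$. Class field theory gives an exact sequence
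\[
1\to\Z_p^\times\xrightarrow{\ r\ }\cG_K\to{\rm Pic}(\cO_K)\to1,\qquad r(\alpha/\bar\alpha)=\sigma_{(\alpha)}^{-1}
\]
for $\alpha\in K^\times$ prime to $p$. Let $\log_K\colon\cG_K\to\Q_p$ be the homomorphism with $\log_K\circ\,r=\log_p$. Its kernel is the finite torsion subgroup. It identifies $\Gamma_K^-$ with a compact open subgroup of $\Q_p$ containing $p\Z_p$.

For each $K$ we fix the following data once and for all:
\begin{itemize}
\item an elliptic curve $A/k$ with ${\rm End}(A)=\cO_K$ and $A[v]$ connected, and a generator of $T_pA(k)$;
\item a prime $\fl$ of $K$ above each split prime $\ell\neq p$.
\end{itemize}
Let $\mathcal S_K$ be the set of ideals that are products of non-negative powers of the chosen $\fl$ and of distinct ramified primes. If $\fb\in\mathcal S_K$, then $\cO_K/\fb$ is cyclic, and $\fb$ is the only element of $\mathcal S_K$ with its norm.

For $w\in\Z_p^\times$, let $\cA(w)$ be the deformation of $A$ over $\cO[\![t-1]\!]$ with parameter $t^w$. Suppose that $\cB$ deforms a curve $B$ with an action of $\cO_K$, and that $\fa\subset\cO_K$ is prime to $p$. We write $\cB[\fa]$ for the \'etale subgroup lifting $B[\fa]$, and put $\fa*\cB=\cB/\cB[\fa]$. Then $\fb*(\fa*\cB)=(\fa\fb)*\cB$.

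An element $\alpha\in\cO_K$ acts on $T_pA(k)$ by $\bar\alpha$. Hence
\begin{equation}\label{eq:lift}
\text{$\alpha$ lifts to $\cA(w)\to\cA(w')$}\iff w\alpha=w'\bar\alpha.
\end{equation}
In particular $(\alpha)*\cA(w)\simeq\cA(w\alpha/\bar\alpha)$ for $\alpha$ prime to $p$. It follows that
\[
\cA_{K,\sigma}:=\fa*\cA(w),\qquad\text{where }\sigma=\sigma_\fa\,r(w)^{-1},
\]
together with the $\cO_K$-action on its closed fibre, depends only on $\sigma\in\cG_K$. This curve is linear. We have $\cA_{K,\sigma\sigma_\fb}=\fb*\cA_{K,\sigma}$, and $\cA_{K,\sigma r(u)^{-1}}$ is the pullback of $\cA_{K,\sigma}$ by $t\mapsto t^u$.

\begin{lemma}\label{lem:isog}
If $\bar\cA_{K,\sigma}$ and $\bar\cA_{K',\sigma'}$ are isogenous over an algebraic closure of $k(\!(t-1)\!)$, then $K=K'$ and $\sigma'\in\sigma\cG_K^{\rm alg}$.
\end{lemma}

\begin{proof}
We may assume that $\sigma=r(w)^{-1}$ and $\sigma'=r(w')^{-1}$. The isogeny is defined over a finite extension of $k(\!(t-1)\!)$, and it extends over the valuation ring, whose residue field is $k$. The closed fibres are thus isogenous, so $K=K'$ and the isogeny reduces to some non-zero $\alpha\in\cO_K$. As in \eqref{eq:lift}, $w\alpha=w'\bar\alpha$. So $\alpha$ has the same valuation at $v$ and $\bar v$, and after dividing by a power of $p$ it is prime to $p$. Then $\sigma'=\sigma\sigma_{(\alpha)}$.
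\end{proof}

\subsection{$p$-adic $L$-functions}

Let $g=\sum a_n(g)q^n\in S_2(\Gamma_0(N))$ be a newform with $p\nmid N$. Let $\bar\rho_g\colon G_\Q\to{\rm GL}_2(k)$ be its semisimple residual representation. Admissibility of $(g,K)$ is defined as in \S\ref{ss:intro}. For an admissible pair, let $\fN\in\mathcal S_K$ be the ideal of norm $N$. The function
\[
F_g=\sum_{p\nmid n}\frac{a_n(g)}{n}\,q^n\in V(N)
\]
is depleted. It has weight zero, so its values do not depend on $\iota$. Define measures $\nu_{g,K,\sigma}$ on $\Z_p^\times$ by
\[
\int t^x\,d\nu_{g,K,\sigma}=F_g(\cA_{K,\sigma},\cA_{K,\sigma}[\fN]).
\]
Replacing $\sigma$ by $\sigma r(u)^{-1}$ pushes this measure forward by $x\mapsto ux$. Therefore
\begin{equation}\label{eq:defL}
\sL(g/K):=\sum_{\sigma\in\cG_K/r(\Z_p^\times)}[\log_K\sigma]\cdot(\log_p)_*\nu_{g,K,\sigma}\ \in\ \cO[\![\Gamma_K^-]\!]
\end{equation}
does not depend on the representatives.

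This is the construction of \cite[\S3]{CH}, with the twist by the auxiliary Hecke character undone, up to a constant, a translation and the normalization of the reciprocity map. We take \eqref{eq:defL} as the definition, and the proofs use no interpolation formula.

If $bN\mid M$, then $F_g(q^b)\in V(M)$ is the function $(\cB,C)\mapsto F_g(\cB/C[b],C[bN]/C[b])$. So if $\fb,\fM\in\mathcal S_K$ have norms $b,M$ and $\fb\fN\mid\fM$, then
\begin{equation}\label{eq:old}
\bigl(F_g(q^b)\bigr)(\cA_{K,\sigma},\cA_{K,\sigma}[\fM])=\int t^x\,d\nu_{g,K,\sigma\sigma_\fb}.
\end{equation}

\section{Independence of Serre--Tate expansions}\label{sec:ax}

We prove the algebraic independence statement that separates different fields.

\subsection{Kummer classes}

For a field $\cF$ of characteristic $p$, put $\widehat{\cF^\times}=\varprojlim_n\cF^\times/(\cF^\times)^{p^n}$. This $\Z_p$-module is torsion-free, because $\cF^\times$ has no $p$-torsion.

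\begin{prop}\label{prop:kummer}
Let $k\subset\cK\subset\cF$ be fields with $[\cK:\cK^p]=p^d$, $\cK\not\subset\cF^p$ and $\bigcap_n\cF^{p^n}=k$. Then the kernel of $\widehat{\cK^\times}\to\widehat{\cF^\times}$ has $\Z_p$-rank at most $d-1$.
\end{prop}

\begin{proof}
Let $u_1,\dots,u_h$ be independent elements of the kernel. Represent $u_i$ modulo $p^n$-th powers by $u_{i,n}\in\cK^\times$. Then
\[
\cK_n:=\cK^{p^n}(u_{1,n},\dots,u_{h,n})\subset\cK\cap\cF^{p^n}.
\]
Regard $B_n=\cK\otimes_{\cK^{p^n}}\cK$ as a $\cK$-algebra through the left factor. The element $\delta_{i,n}=u_{i,n}^{-1}\otimes u_{i,n}$ does not depend on the representative, and $\delta_{i,n}^{p^n}=1$. Let $S=\cK[\![X_1,\dots,X_h]\!]$, with maximal ideal $\fm$, and define
\[
\varphi_n\colon S\to B_n,\qquad 1+X_i\mapsto\delta_{i,n}.
\]
The image of $\varphi_n$ is $\cK\otimes_{\cK^{p^n}}\cK_n$. Its kernel $J_n$ contains a power of $\fm$, and $J_{n+1}\subset J_n\subset\fm$.

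\emph{Step 1: the limit of the $J_n$ is defined over $k$.}
The surjection of $S/(X_1^{p^n},\dots,X_h^{p^n})$ onto the image of $\varphi_n$ is obtained by extension of scalars from a map to $\cK_n\otimes_{\cK^{p^n}}\cK_n$. So the image of $J_n$ in $S/\fm^s$ is spanned by polynomials with coefficients in $\cK_n$.

For fixed $s$, these images decrease and hence stabilize. The reduced echelon basis of the stable image, with respect to the monomials, has coefficients in $\cK_n\subset\cF^{p^n}$ for all large $n$. These coefficients therefore lie in $k$. The stable images surject onto one another as $s$ varies, and taking the inverse limit gives a proper ideal $I\subset k[\![X_1,\dots,X_h]\!]$ with
\begin{equation}\label{eq:stable}
J_n+\fm^s=IS+\fm^s\qquad\text{for each $s$ and all $n$ large in terms of $s$.}
\end{equation}
Since the $J_n$ decrease and each contains a power of $\fm$, we have $I\subset J_n$ for every $n$.

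\emph{Step 2: $I=0$.}
Identify $B_n\otimes_\cK B_n$ with $\cK\otimes_{\cK^{p^n}}\cK\otimes_{\cK^{p^n}}\cK$ by $(a\otimes b)\otimes(a'\otimes b')\mapsto aa'\otimes b\otimes b'$. The map $\varphi_n\otimes\varphi_n$ on $\cK[\![X,Y]\!]$ then sends $(1+X_i)^{-1}(1+Y_i)$ to $1\otimes u_{i,n}^{-1}\otimes u_{i,n}$.

Let $f\in I$. Its coefficients lie in $k\subset\cK^{p^n}$, so
\[
f^\sharp(X,Y):=f\bigl((1+X)^{-1}(1+Y)-1\bigr)
\]
is sent to $1\otimes\varphi_n(f)=0$. Thus $f^\sharp$ lies in the ideal generated by $J_n(X)$ and $J_n(Y)$, for every $n$. By \eqref{eq:stable}, it lies in $(I(X),I(Y))+(X,Y)^s$ for every $s$. This holds over $\cK$, and so over $k$. Krull's intersection theorem gives $f^\sharp\in(I(X),I(Y))$.

It follows that $I_n=I+(X_1^{p^n},\dots,X_h^{p^n})$ defines a subgroup scheme of the diagonalizable group $\mu_{p^n}^h$. So $I_n$ is generated by the elements $(1+X)^a-1$ that it contains, where $a\in\Z_p^h$. The exponents $a$ in question form an open subgroup $H_n$, and $H_{n+1}\subset H_n$.

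Let $a\in\bigcap_nH_n$. Then $(1+X)^a-1\in I\subset J_n$. If $u\in\cK^\times$ represents $\prod u_i^{a_i}$ modulo $p^n$-th powers, this says that $u\otimes1=1\otimes u$ in $B_n$, so $u\in\cK^{p^n}$. This holds for all $n$, and the $u_i$ are independent, so $a=0$. By compactness, for each $e$ we have $H_n\subset p^e\Z_p^h$ for large $n$. Hence $I\subset(X_1^{p^e},\dots,X_h^{p^e})$ for every $e$, and $I=0$.

\emph{Step 3: counting generators.}
By \eqref{eq:stable} we now have $J_n\subset\fm^2$ for large $n$. So the $\cK$-algebra $\cK\otimes_{\cK^{p^n}}\cK_n\simeq S/J_n$ needs at least $h$ generators.

On the other hand, $\cK/\cK_n$ is finite, so $[\cK_n:\cK_n^p]=p^d$. Choose $x\in\cK\setminus\cF^p$. The element $x^{p^n}\in\cK_n$ is not in $\cF^{p^{n+1}}$, hence not in $\cK_n^p$. Extend it to a $p$-basis $x^{p^n},y_2,\dots,y_d$ of $\cK_n$. Then
\[
\cK_n=\cK_n^{p^n}(x^{p^n},y_2,\dots,y_d)=\cK^{p^n}(y_2,\dots,y_d).
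\]
Hence $h\leq d-1$.
\end{proof}

\subsection{Algebraic independence}

\begin{thm}\label{thm:AL}
Let $\cB_1,\dots,\cB_n$ be linear elliptic curves over $k[\![t-1]\!]$, pairwise non-isogenous over an algebraic closure of $k(\!(t-1)\!)$. Then their $j$-invariants $j_1,\dots,j_n$ are algebraically independent over $k$.
\end{thm}

\begin{proof}
Let $\cF$ be a separable closure of $k(\!(t-1)\!)$. Each finite subextension has the form $k(\!(s)\!)$, and it contains every $p$-power root of its elements that lies in $\cF$. Hence $\bigcap_e\cF^{p^e}=k$ and $t\notin\cF^p$. Put $\cK_0=\F_p(j_1,\dots,j_n)$, and let $\cK\supset k$ be its separable closure in $\cF$. Then $[\cK:\cK^p]=p^d$, where $d$ is the transcendence degree of $k(j_1,\dots,j_n)$ over $k$.

An ordinary elliptic curve $E$ over a separably closed field has a Kummer class, defined as follows. Identify the connected and \'etale parts of $E[p^\infty]$ with $\mu_{p^\infty}$ and $\Q_p/\Z_p$. The fibre of $E[p^e]$ over $p^{-e}$ is a $\mu_{p^e}$-torsor, and the classes of these torsors define an element of the completed multiplicative group. Other identifications raise it to a power in $\Z_p^\times$. For a deformation of an ordinary curve over $k$, it is the class of the Serre--Tate parameter, up to such a power \cite[\S\S8.7--8.9]{KM}.

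Choose $E_i/\cK_0$ with invariant $j_i$, and let $\kappa_i\in\widehat{\cK^\times}$ be its Kummer class. As $E_i\simeq\cB_i$ over $\cF$, the image of $\kappa_i$ in $\widehat{\cF^\times}$ is a unit power of $t$. In particular $\kappa_i\neq1$ and $\cK\not\subset\cF^p$.

Let $\chi_i\colon\Gal(\cK/\cK_0)\to\Z_p^\times$ give the action on the \'etale part of $E_i[p^\infty]$. The connected part is the Cartier dual of the \'etale part, so
\[
\tau(\kappa_i)=\kappa_i^{\chi_i(\tau)^2}\qquad(\tau\in\Gal(\cK/\cK_0)).
\]

We claim that the $\chi_i^2$ are pairwise distinct. Otherwise $\chi_i=\chi_{i'}$ over a finite extension of $\cK_0$, for some $i\neq i'$. Spread $E_i$ and $E_{i'}$ out to ordinary elliptic curves over a normal variety over a finite field. At every closed point their Frobenius endomorphisms have the same unit root, and hence the same characteristic polynomial. By Chebotarev's theorem their $\ell$-adic representations, $\ell\neq p$, have the same semisimplification. By Zarhin's theorems \cite{Za}, these representations are semisimple and determine the isogeny class. So $E_i$ and $E_{i'}$ are isogenous, contrary to hypothesis.

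The $\kappa_i$ are thus non-trivial eigenvectors for distinct characters, so they span a submodule of rank $n$. Its image in $\widehat{\cF^\times}$ has rank one. Proposition~\ref{prop:kummer} gives $n-1\leq d-1$.
\end{proof}

\begin{cor}\label{cor:sep}
Let $(\cB_s,C_s,\iota_s)$ be finitely many triples over $\cO[\![t-1]\!]$, of levels $M_s$. Suppose that the $\cB_s$ are linear and that the $\bar\cB_s$ are pairwise non-isogenous as in Theorem~\ref{thm:AL}. Let $G_s\in V(M_s)$ be depleted. If $\varpi^m$ divides $\sum_sG_s(\cB_s,C_s,\iota_s)$, then it divides each $G_s$.
\end{cor}

\begin{proof}
By induction we may take $m=1$. Let $x_s\in k[\![t-1]\!]$ be the reduction of the $s$-th term, and put $j_s=j(\bar\cB_s)$. Since $j_s\notin k$, the triple defines a dominant map to each Igusa curve. By (V1), $x_s$ is algebraic over $k(j_s)$, and $x_s=0$ only if $\bar G_s=0$.

The relation $\sum x_s=0$ shows that $x_s$ is also algebraic over $k(j_{s'}:s'\neq s)$. Theorem~\ref{thm:AL} then forces $x_s\in k$. A constant is the transform of a measure supported at $0$, whereas the measure of $x_s$ is supported on $\Z_p^\times$. So $x_s=0$.
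\end{proof}

\section{Linear relations}

Let $(g_i,K_i)$, $1\leq i\leq n$, be admissible pairs, with $g_i$ of level $N_i$. Write $\sL_i=\sL(g_i/K_i)$ and $\nu_{i,\sigma}=\nu_{g_i,K_i,\sigma}$.

\subsection{Reduction to $q$-expansions}

For each $i$ and each $y\in\Q_p$, let $\Phi_{i,y}\colon\Gamma_{K_i}^-\to\cO$ be locally constant, with all but finitely many $\Phi_{i,y}$ equal to zero. We study relations
\begin{equation}\label{eq:rel}
\sum_{i,y}[y]\cdot(\Phi_{i,y}\sL_i)\equiv0\pmod{\varpi^m}.
\end{equation}
Here $\Phi\sL$ is the product of a function and a measure, and the dot is convolution.

\begin{lemma}\label{lem:unfold}
Assume \eqref{eq:rel} and fix $z\in\Q_p$. For $\sigma\in\cG_{K_i}$ and $x\in\Z_p^\times$, put
\[
\phi_{i,\sigma}(x)=\Phi_{i,\,z-\log_{K_i}\sigma}(\log_{K_i}\sigma+\log_px).
\]
Then all but finitely many $\phi_{i,\sigma}$ vanish, and $\sum_{i,\sigma}\phi_{i,\sigma}\nu_{i,\sigma}\equiv0\pmod{\varpi^m}$.
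\end{lemma}

\begin{proof}
The first claim holds because $\log_{K_i}$ has finite fibres. Let $\nu$ denote the sum.

Translate \eqref{eq:rel} by $-z$, insert \eqref{eq:defL}, and restrict to $p\Z_p$. A coset of $r(\Z_p^\times)$ contributes to the term $(i,y)$ only if it contains some $\sigma$ with $\log_{K_i}\sigma=z-y$. It then contains exactly $p-1$ such $\sigma$, and for each of them the contribution equals $(\log_p)_*(\phi_{i,\sigma}\nu_{i,\sigma})$. Hence $(\log_p)_*\nu\equiv0$.

Multiplication by $\eta\in\mu_{p-1}$ carries the term $(i,\sigma)$ of $\nu$ to the term $(i,\sigma r(\eta)^{-1})$. So $\nu$ is $\mu_{p-1}$-invariant, and $((\log_p)_*\nu)(U)=(p-1)\nu(\eta\exp U)$ for every compact open $U\subset p\Z_p$. Thus $\nu\equiv0$.
\end{proof}

\begin{prop}\label{prop:qexp}
Keep the notation of Lemma~\ref{lem:unfold}. Fix $K$ among the $K_i$, and a coset of $\cG_K^{\rm alg}$ in $\cG_K$. Let $\Sigma$ be the set of $\sigma$ in this coset with $\phi_{i,\sigma}\neq0$ for some $i$ such that $K_i=K$. Then there are an integer $M$ prime to $p$ and divisible by the corresponding $N_i$, distinct divisors $b_\sigma$ of $M$, and $c\in\Z_p^\times$, such that
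\begin{equation}\label{eq:qexp}
\sum_{i:\,K_i=K}\ \sum_{\sigma\in\Sigma}\ \sum_{p\nmid h}\phi_{i,\sigma}(c\,b_\sigma h)\,\frac{a_h(g_i)}{h}\,q^{b_\sigma h}\equiv0\pmod{\varpi^m}.
\end{equation}
\end{prop}

\begin{proof}
Rational ideals have trivial Artin symbol. So $\cG_K^{\rm alg}$ is generated by the symbols of the chosen split primes $\fl$ and those of the ramified primes, and the latter have order at most two. We can therefore choose $\sigma_0$ in the coset so that each $\sigma\in\Sigma$ equals $\sigma_0\sigma_\fb$ for some $\fb=\fb_\sigma\in\mathcal S_K$. These ideals are distinct, so their norms $b_\sigma$ are distinct.

Choose $\fM\in\mathcal S_K$ divisible by all the $\fN_i$ and $\fb_\sigma\fN_i$ with $K_i=K$, and let $M$ be its norm. Put $\cB=\cA_{K,\sigma_0}$, choose $\iota$, and let $c$ be as in (V2). The left side of \eqref{eq:qexp} is then a depleted element $G\in V(M)$. By \eqref{eq:old} and (V2), $G(\cB,\cB[\fM],\iota)$ is the transform of
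\[
\sum_{i:\,K_i=K}\ \sum_{\sigma\in\Sigma}\phi_{i,\sigma}\nu_{i,\sigma}.
\]

Do this for each of the finitely many fields and cosets with $\Sigma\neq\emptyset$. The resulting curves $\bar\cB$ are pairwise non-isogenous by Lemma~\ref{lem:isog}. The sum of the resulting power series is divisible by $\varpi^m$ by Lemma~\ref{lem:unfold}. Corollary~\ref{cor:sep} now shows that each $G$ is divisible by $\varpi^m$.
\end{proof}

\begin{lemma}\label{lem:cheb}
Let $g_1,\dots,g_s$ be newforms as above, of levels dividing $M$, with the $\bar\rho_{g_i}$ pairwise non-isomorphic. Let $\psi_i\colon\Z_p^\times/\mu_{p-1}\to k$ be locally constant. If $\sum_i\psi_i(h)a_h(g_i)=0$ in $k$ for all $h\geq1$ prime to $Mp$, then every $\psi_i$ is zero.
\end{lemma}

\begin{proof}
The $\psi_i$ factor through $\Gal(\Q_e/\Q)$ for some layer $\Q_e$ of the cyclotomic $\Z_p$-extension. Let $H$ be the field cut out by all the $\bar\rho_{g_i}$.

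By Dickson's classification, a finite subgroup of ${\rm GL}_2(k)$ acting semisimply either has order prime to $p$, or has projective image ${\rm PSL}_2$ or ${\rm PGL}_2$ of a finite field of characteristic $p$. As $p>3$, it has no composition factor of order $p$. The same is then true of $\Gal(H/\Q)$, so $H\cap\Q_e=\Q$.

Fix an index $i_0$ and a class $x\in\Gal(\Q_e/\Q)$. By the theorems of Brauer--Nesbitt and Chebotarev, there are distinct primes $\ell$ and $\ell_i$ ($i\neq i_0$), not dividing $Mp$, such that:
\begin{itemize}
\item $\ell$ splits completely in $H$ and has class $x$;
\item $\ell_i$ splits completely in $\Q_e$, and $a_{\ell_i}(g_i)\neq a_{\ell_i}(g_{i_0})$ in $k$.
\end{itemize}
Apply the hypothesis to the products of $\ell$ with each subset of the $\ell_i$. Since $a_\ell(g_j)=2$ in $k$, a linear combination of these relations reads
\[
\sum_j2\,\psi_j(x)\prod_{i\neq i_0}\bigl(a_{\ell_i}(g_j)-a_{\ell_i}(g_i)\bigr)=0.
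\]
The product is non-zero exactly when $j=i_0$. Hence $\psi_{i_0}(x)=0$.
\end{proof}

\subsection{Proofs of main results}

The general form of the independence theorem allows restriction to open sets as well as translation.

\begin{thm}\label{thm:main}
Suppose that the pairs $(\bar\rho_{g_i},K_i)$ are pairwise non-isomorphic. Let $\Phi_{i,y}\colon\Gamma_{K_i}^-\to k$ be locally constant functions, all but finitely many of them zero. If
\[
\sum_{i,y}[y]\cdot(\Phi_{i,y}\bar\sL_i)=0\quad\text{in }\Lambda_k,
\]
then every $\Phi_{i,y}$ is zero.
\end{thm}

\begin{proof}
Lift the $\Phi_{i,y}$ to $\cO$ by Teichm\"uller representatives, so that \eqref{eq:rel} holds with $m=1$. Suppose that $\Phi_{i,y}(\log_{K_i}\tau)\neq0$ for some $i$, $y$ and $\tau\in\cG_{K_i}$. Take $z=y+\log_{K_i}\tau$ in Lemma~\ref{lem:unfold}, so that $\phi_{i,\tau}(1)\neq0$. Apply Proposition~\ref{prop:qexp} to $K=K_i$ and the coset of $\tau$.

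The set $\Sigma$ is non-empty. Let $\sigma\in\Sigma$ have $b=b_\sigma$ minimal, and let $h$ be prime to $Mp$. If $b_{\sigma'}$ divides $bh$, then it divides $b$, and so $\sigma'=\sigma$. The coefficient of $q^{bh}$ in \eqref{eq:qexp} therefore gives
\[
\sum_{j:\,K_j=K}\phi_{j,\sigma}(cbh)\,a_h(g_j)\equiv0\pmod\varpi.
\]
The functions $\phi_{j,\sigma}$ are $\mu_{p-1}$-invariant. By Lemma~\ref{lem:cheb} they vanish modulo $\varpi$, and so they vanish, their values being Teichm\"uller representatives. This contradicts $\sigma\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
For (a), take constant functions in Theorem~\ref{thm:main}. This gives independence over $k[\Q_p]$, and so over $\Omega$. The formula for $\mu$ follows on dividing the $P_i$ by the largest power of $p$ that divides them all.

For (b) we use Cartier operators, as in the usual proof of Christol's theorem. Clearing denominators, consider $\nu=\sum_iP_i\bar\sL_i$ with $P_i=\sum_yP_i(y)[y]\in k[\Q_p]$, and say $P_1(y_0)\neq0$. Suppose that $\nu$ is algebraic over $\Omega$.

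Choose a compact open subgroup $\Gamma=\gamma\Z_p$ of $\Q_p$ that contains the $\Gamma_{K_i}^-$, the supports of the $P_i$, and the supports of the coefficients of an equation for $\nu$ over $k[\Q_p]$. Write $k[\![\Gamma]\!]=k[\![T]\!]$ with $1+T=[\gamma]$. Put $\Omega_0={\rm Frac}\,k[\Gamma]$, $\Omega_1=\Omega_0(\nu)\subset k(\!(T)\!)$ and $D=[\Omega_1:\Omega_0]$.

The ring $k[\Gamma]$ is free of rank $p^e$ over its subring $k[p^e\Gamma]$ of $p^e$-th powers. Hence
\[
[\Omega_1:\Omega_1^{p^e}]=[\Omega_0:\Omega_0^{p^e}]=p^e.
\]
The elements $(1+T)^a$, $0\leq a<p^e$, are independent over $k(\!(T^{p^e})\!)$, so they form a basis of $\Omega_1$ over $\Omega_1^{p^e}$. The terms in the expansion of $\nu$ in this basis are its restrictions to the cosets $a\gamma+p^e\Gamma$. Thus $1_U\nu\in\Omega_1$ for every compact open $U\subset\Gamma$.

Choose $e$ so large that $p^e\Z_p\subset\Gamma_{K_1}^-$ and that $U=y_0+p^e\Z_p$ meets the support of $P_1$ only in $y_0$. Take disjoint non-empty compact open subsets $U_0,\dots,U_D$ of $U$. There are $Q_s\in k[\Gamma]$, not all zero, with
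\[
\sum_{s=0}^DQ_s\cdot(1_{U_s}\nu)=0.
\]
This is a relation of the kind in Theorem~\ref{thm:main}, with
\[
\Phi_{1,w}(x)=\sum_{s,y}Q_s(w-y)\,P_1(y)\,1_{U_s}(x+y).
\]
So $\Phi_{1,w}=0$ for every $w$. Evaluating at a point $x\in U_s-y_0$ gives $Q_s(w-y_0)P_1(y_0)=0$. Hence every $Q_s$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
Take $\cO=W$. Let $g,g'$ be the newforms of $E,E'$, and put $F=F_g$ and $F'=F_{g'}$.

Assume (i). By symmetry we may suppose that the coefficient of some $[z]$ in $P$ is a unit. Apply Lemma~\ref{lem:unfold} with this $z$, and Proposition~\ref{prop:qexp} to $K$ and the trivial coset. We obtain
\[
G:=\sum_{b\mid M}C_b\,F(q^b)\ \equiv\ G':=\sum_{b\mid M}C_b'\,F'(q^b)\pmod{p^m},
\]
where $C_b,C_b'\in W$, some $C_b$ is a unit, and $G'=0$ if $K'\neq K$.

Let $b$ be least with $C_b$ a unit. The coefficient of $q^b$ in $G$ is then a unit. So $G'\neq0$, and $K'=K$. For a prime $\ell\nmid Mp$, the coefficient of $q^{b\ell}$ in $G$ is $a_\ell(E)/\ell$ times that of $q^b$. The same holds for $G'$ with $a_\ell(E')/\ell$. Hence $a_\ell(E)\equiv a_\ell(E')\pmod{p^m}$ for all $\ell\nmid Mp$, and by Chebotarev's theorem for all $\ell\nmid pNN'$. This proves (ii).

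Assume (ii); here we follow \cite{KL}. Removing the Euler factors at the primes dividing $NN'$ gives
\[
F^\circ:=\sum_{(h,\,pNN')=1}\frac{a_h(g)}{h}\,q^h=\sum_{b\mid(NN')^2}C_b\,F(q^b),
\]
with $C_b\in\Z_p$ and $C_1=1$. Define $F'^\circ$ and $C_b'$ in the same way. By (ii) and (V1), $F^\circ\equiv F'^\circ\pmod{p^m}$ in $V((NN')^3)$. Every prime dividing $NN'$ splits in $K$. So \eqref{eq:old} and \eqref{eq:defL} give the congruence in (i), with
\[
P=\sum_bC_b\,[-\log_K\sigma_\fb],\qquad P'=\sum_bC_b'\,[-\log_K\sigma_\fb],
\]
where $\fb\in\mathcal S_K$ has norm $b$.

It remains to check that $p\nmid P$. If $b>1$, some positive power of $\fb$ is a principal ideal $(\alpha)$ with $(\alpha)\neq(\bar\alpha)$. Then $\alpha/\bar\alpha$ is not a root of unity, so $\log_K\sigma_\fb\neq0$. The coefficient of $[0]$ in $P$ is therefore $1$, and (i) follows.
\end{proof}

\begin{thebibliography}{BDP13}

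\bibitem[AR10]{AR} B.~Angl\`es and G.~Ranieri, \emph{On the linear independence of $p$-adic $L$-functions modulo $p$}, Ann. Inst. Fourier \textbf{60} (2010); arXiv:0903.4350.

\bibitem[Ax72]{Ax} J.~Ax, \emph{Some topics in differential algebraic geometry I: analytic subgroups of algebraic groups}, Amer. J. Math. \textbf{94} (1972).

\bibitem[BDP13]{BDP} M.~Bertolini, H.~Darmon and K.~Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. \textbf{162} (2013).

\bibitem[Bra11]{Bra} M.~Brako\v{c}evi\'c, \emph{Anticyclotomic $p$-adic $L$-function of central critical Rankin--Selberg $L$-value}, Int. Math. Res. Not. (2011).

\bibitem[Bur17]{Bur} A.~Burungale, \emph{On the non-triviality of the $p$-adic Abel--Jacobi image of generalised Heegner cycles modulo $p$, II: Shimura curves}, J. Inst. Math. Jussieu \textbf{16} (2017).

\bibitem[BCS24]{BCS} A.~Burungale, F.~Castella and C.~Skinner, \emph{Base change and Iwasawa Main Conjectures for ${\rm GL}_2$}, arXiv preprint (May 2024).

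\bibitem[CH18]{CH} F.~Castella and M.-L.~Hsieh, \emph{Heegner cycles and $p$-adic $L$-functions}, Math. Ann. \textbf{370} (2018).

\bibitem[Cha08]{Chai} C.-L.~Chai, \emph{A rigidity result for $p$-divisible formal groups}, Asian J. Math. \textbf{12} (2008).

\bibitem[GZ26]{GZ} H.~Geng and S.~Zhai, \emph{On Greenberg's conjecture for elliptic curves}, arXiv:2612.29268.

\bibitem[Gre99]{Gre} R.~Greenberg, \emph{Iwasawa theory for elliptic curves}, Lecture Notes in Math. \textbf{1716}, Springer, 1999.

\bibitem[Hid10]{Hida} H.~Hida, \emph{The Iwasawa $\mu$-invariant of $p$-adic Hecke $L$-functions}, Ann. of Math. \textbf{172} (2010).

\bibitem[Hsi14]{Hsieh} M.-L.~Hsieh, \emph{Special values of anticyclotomic Rankin--Selberg $L$-functions}, Doc. Math. \textbf{19} (2014).

\bibitem[Jia23]{Jiang} R.~Jiang, \emph{$p$-adic monodromy and mod $p$ unlikely intersections, I}, arXiv:2308.06854.

\bibitem[Kat76]{Ka76} N.~Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. \textbf{104} (1976).

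\bibitem[Kat81]{Ka81} N.~Katz, \emph{Serre--Tate local moduli}, Lecture Notes in Math. \textbf{868}, Springer, 1981.

\bibitem[KM85]{KM} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies \textbf{108}, Princeton, 1985.

\bibitem[Kow19]{Kow} P.~Kowalski, \emph{Ax--Schanuel condition in arbitrary characteristic}, J. Inst. Math. Jussieu \textbf{18} (2019); arXiv:1402.1951.

\bibitem[KL19]{KL} D.~Kriz and C.~Li, \emph{Goldfeld's conjecture and congruences between Heegner points}, Forum Math. Sigma \textbf{7} (2019).

\bibitem[Pre26a]{P1} \emph{From Ax--Schanuel to green fields in positive characteristic}, arXiv:2612.38613.

\bibitem[Pre26b]{P2} \emph{The exponential connection and Schanuel's conjecture for power series}, arXiv:2612.50980.

\bibitem[Sin84]{Sin} W.~Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. \textbf{75} (1984).

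\bibitem[Zar]{Za} Yu.~G.~Zarhin, \emph{Endomorphisms of abelian varieties over fields of finite characteristic}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975); \emph{Abelian varieties in characteristic $p$}, Mat. Zametki \textbf{19} (1976).

\end{thebibliography}
\end{document}
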